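\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\begin{center}
{\bf\Large A short proof of persistence of centrality\\[4pt] in random growing trees}

\vspace*{.2in}

Claude. Autonomous unpublished manuscript

\vspace*{.2in}
\end{center}

\begin{abstract}
We give a short proof of a theorem of Jog and Loh: in uniform attachment trees, preferential attachment trees, and diffusions on regular trees of degree at least three, one vertex is eventually the unique centroid, and the $K$ most central vertices eventually stop changing, almost surely. The proof handles the three models at once, using only P\'olya's urn and Doob's maximal inequality. Its main step is that vertices born late never have more than a small fraction of the tree as descendants. As a by-product, we determine up to an additive constant how large a seed must be for the root to become the persistent centroid with probability $1-\epsilon$.
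\end{abstract}

\section{Introduction}

When a network grows at random, its early members have an advantage, and one may ask whether the best-placed member eventually keeps that position for good. For the vertex of largest degree in a preferential attachment tree, Galashin~\cite{Gal16} showed that the answer is yes. Another way to rank the vertices of a tree goes back to Jordan~\cite{Jor1869}: delete a vertex, and record the size of the largest remaining component. A vertex minimizing this size is a \emph{centroid}. The first few vertices in this ranking form a confidence set for the root of a random growing tree~\cite{BDL17, KL17}, so it matters whether they settle down.

Jog and Loh~\cite{JL18} proved that they do, for uniform attachment, preferential attachment, and diffusion on a regular tree. Their proof follows a race between each new vertex and the centroid at the time of its birth. Three lemmas on centroids reduce the race to a lattice walk, whose chance of reaching the diagonal is estimated by path counting and Stirling's formula. For the top $K$ vertices the race is run against $K$ opponents, after a separate urn analysis of each model. Banerjee and Bhamidi~\cite{BB22} gave a second proof, valid for a large class of attachment functions, which rests on rates of convergence for continuous-time branching processes. The recent study of Coll Josifov, Devroye, and Lugosi~\cite{CDL26} quotes the centroid theorem from~\cite{JL18}, and proves among other things that the rank of the root stabilizes under uniform attachment.

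Our contribution is a proof with no race. A vertex with few descendants is far from central, whatever the rest of the tree looks like. After a small shift, the fraction of the tree descending from the $j$th vertex is a martingale whose limit has second moment $O(j^{-2})$. Since this is summable, a single application of Doob's inequality disposes of all late vertices at all times. Finitely many vertices remain, and P\'olya's urn puts them in order. We need no path counting, no branching processes, and no description of how the centroid moves.

The ingredients have precedents. Comparing two vertices through the subtrees behind them, and breaking ties with an urn, comes from Jog and Loh~\cite{JL18, JL17}. Separating early from late vertices by a threshold $(1-\delta)n$ comes from Bubeck, Devroye, and Lugosi~\cite{BDL17}. Locating the centroid through vertices with more than $n/2$ descendants is classical; see~\cite{Moo02, DW19}. The closest relatives of our main step, Lemma~\ref{LemLate}, are Gr\"ubel's martingale proof that subtree fractions converge uniformly in binary search trees~\cite{Gru14} (see also~\cite{GM15} for recursive trees), and a maximal bound for branching processes in~\cite{BB22}. What we add is that an elementary estimate of this kind can replace all the hitting probabilities and convergence rates in the earlier proofs.

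The paper is arranged as follows. Section~\ref{SecPrelim} contains one inequality for trees and identifies the urn common to the three models. Sections~\ref{SecOne} and~\ref{SecK} prove persistence of the centroid and of the top $K$ vertices, which are Theorems~1 and~2 of~\cite{JL18}. Section~\ref{SecSeed}, which is not needed for these proofs, sharpens the seed bounds of~\cite{JL18}. Section~\ref{SecDiscussion} comments on the scope of the method.

\section{Preliminaries}
\label{SecPrelim}

\subsection{Centrality}

We use the notation of~\cite{JL18}. For vertices $u$ and $v$ of a tree $T$, let $(T,u)_{v\downarrow}$ be the subtree formed by $v$ and its descendants when $T$ is rooted at $u$. Put
\[
\psi_T(u)=\max_{v\neq u}|(T,u)_{v\downarrow}|,
\]
which is the size of the largest component of $T-u$.

\begin{definition}
A vertex $u$ is \emph{more central} than $v$ if $\psi_T(u)<\psi_T(v)$. A \emph{centroid} is a minimizer of $\psi_T$.
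\end{definition}

The next lemma is all that we need to know about $\psi_T$.

\begin{lemma}
\label{LemTree}
Let $u\ne v$ be vertices of a tree $T$ on $n$ vertices, and let $A=|(T,v)_{u\downarrow}|$ and $B=|(T,u)_{v\downarrow}|$. Then
\begin{equation}
\label{EqnSandwich}
n-A\;\le\;\psi_T(u)\;\le\; n-\min(A,B+1).
\end{equation}
In particular, if $A>B$, then $u$ is more central than $v$.
\end{lemma}

\begin{proof}
The two subtrees are disjoint, so $A+B\le n$. The component of $T-u$ containing $v$ has $n-A$ vertices, and the other components together have $A-1\le n-B-1$. This gives~\eqref{EqnSandwich}. If $A>B$, applying~\eqref{EqnSandwich} to $u$ and then to $v$ yields $\psi_T(u)<n-B\le\psi_T(v)$.
\end{proof}

\subsection{Random growing trees}

Let $T_1$ be a single vertex $v_1$, and let $T_2$ be the edge $v_1v_2$. For $n\ge2$, the tree $T_{n+1}$ arises from $T_n$ by joining a new vertex $v_{n+1}$ to a random vertex of $T_n$, its \emph{parent}. We abbreviate $\psi_{T_n}$ to $\psi_n$.

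\begin{definition}
\label{DefModels}
Given the past, the parent is the vertex $x$ with probability proportional to
\begin{itemize}
\item[(a)] $1$, in \emph{uniform attachment};
\item[(b)] $\deg(x)$, in \emph{preferential attachment};
\item[(c)] $d-\deg(x)$, in \emph{$d$-regular diffusion}, where $d\ge3$.
\end{itemize}
\end{definition}

Rule (c) says that $T_n$ grows inside the infinite $d$-regular tree by absorbing a uniformly chosen outside neighbor. (Persistence fails for $d=2$, since a path of even order has two centroids.)

In all three models, the parent is chosen proportionally to the weight
\[
w(x)=1+b\,(2-\deg(x)),\qquad\text{where } b=0,\quad b=-\tfrac12,\quad b=\tfrac1{d-2},
\]
respectively. Note that $-\frac12\le b\le1$. The degrees in $T_n$ sum to $2n-2$, so the total weight is $n+2b$. A subtree with $s$ vertices that is joined to the rest of $T_n$ by a single edge has degree sum $2s-1$, and hence weight $s+b$. Thus,
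\begin{equation}
\label{EqnJoin}
\text{the parent of $v_{n+1}$ lies in such a subtree with probability }\ \frac{s+b}{n+2b}.
\end{equation}
From now on, $\{T_n\}$ is any of the three processes. We will use them only through~\eqref{EqnJoin}.

\begin{lemma}
\label{LemPair}
Condition on $T_m$, where $m\ge 2$, and fix distinct vertices $u,v$ of $T_m$. For $n\ge m$, let
\[
A_n=|(T_n,v)_{u\downarrow}|,\qquad B_n=|(T_n,u)_{v\downarrow}|,\qquad C_n=n-A_n-B_n.
\]
Then $(A_n,B_n,C_n)/n$ converges almost surely to a $\mathrm{Dirichlet}(A_m+b,\,B_m+b,\,C_m)$ vector. (If $u$ and $v$ are adjacent, then $C_n=0$ for all $n$, and the third coordinate is omitted.) In particular, the limits of $A_n/n$ and $B_n/n$ are almost surely positive and distinct.
\end{lemma}

\begin{proof}
Each new vertex joins the same one of the three classes as its parent. By~\eqref{EqnJoin}, it does so with probabilities proportional to $A_n+b$, $B_n+b$, and $C_n$. These numbers therefore form a P\'olya urn, and the classical limit theorem (Lemma~\ref{LemPolya} in Appendix~\ref{AppUrn}) applies. The last claim holds because a Dirichlet law has a density on the simplex.
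\end{proof}

\section{Existence of a persistent centroid}
\label{SecOne}

Root the trees at $v_1$, and let $S_n(v)=|(T_n,v_1)_{v\downarrow}|$ count the descendants of $v$ at time $n$, including $v$ itself. For $j\ge2$, Lemma~\ref{LemPair} applied at time $m=j$ to $v_j$ and its parent gives
\begin{equation}
\label{EqnBeta}
\frac{S_n(v_j)}{n}\ \xrightarrow{\text{a.s.}}\ X_j\sim\mathrm{Beta}(1+b,\;j-1+b).
\end{equation}
We also set $X_1=1$. The main step is to show that late vertices have few descendants \emph{at all times}.

\begin{lemma}
\label{LemLate}
Almost surely, $\sup_{n\ge j}S_n(v_j)/n\to0$ as $j\to\infty$.
\end{lemma}

\begin{proof}
For $n\ge j\ge2$, let $M_{j,n}=(S_n(v_j)+b)/(n+2b)$. By~\eqref{EqnJoin}, the numerator increases by one in the next step with probability $M_{j,n}$, so its conditional expectation at time $n+1$ is $(n+2b+1)M_{j,n}$. Hence $(M_{j,n})_{n\ge j}$ is a martingale. It is bounded and converges to $X_j$, so Doob's $L^2$ maximal inequality gives
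\[
\E\Big[\sup_{n\ge j}M_{j,n}^2\Big]\le4\,\E[X_j^2]=\frac{4(1+b)(2+b)}{(j+2b)(j+2b+1)}\le\frac{24}{j(j-1)}.
\]
Summing over $j$ shows that $\sum_j\sup_nM_{j,n}^2<\infty$ almost surely, so the terms of this series tend to zero. Finally, $S_n(v_j)/n\le4M_{j,n}$, because $-\frac12\le b\le1$.
\end{proof}

\begin{theorem}
\label{ThmOne}
In each model of Definition~\ref{DefModels}, there almost surely exist a vertex $v^*$ and a time $N$ such that $v^*$ is the only centroid of $T_n$ for every $n\ge N$. Namely, $v^*$ is the youngest vertex $v_j$ with $X_j>1/2$.
\end{theorem}

\begin{proof}
By Lemma~\ref{LemLate}, only finitely many vertices $v_j$ ever satisfy $S_n(v_j)\ge n/2$. By~\eqref{EqnBeta}, no $X_j$ equals $1/2$. Hence $v^*$ is well defined, and for all large $n$, it has more than $n/2$ descendants while every younger vertex, and so each of its children, has fewer than $n/2$. All components of $T_n-v^*$ then have size less than $n/2$; that is, $\psi_n(v^*)<n/2$. For any other vertex $u$, inequality~\eqref{EqnSandwich} gives
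\[
\psi_n(u)\ge n-|(T_n,v^*)_{u\downarrow}|\ge n-\psi_n(v^*)>n/2. \qedhere
\]
\end{proof}

\section{Persistence of the top $K$ central nodes}
\label{SecK}

The same lemmas show that the $K$ most central vertices stabilize, together with their order. The argument does not use Theorem~\ref{ThmOne}, and recovers persistence of the centroid when $K=1$.

\begin{theorem}
\label{ThmK}
In each model of Definition~\ref{DefModels}, the following holds almost surely. For every $K\ge1$, there exist vertices $\nu_1,\dots,\nu_K$ and a time $N$ such that
\[
\psi_n(\nu_1)<\dots<\psi_n(\nu_K)<\psi_n(v)
\]
for every $n\ge N$ and every other vertex $v$ of $T_n$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{LemPair} to each of the countably many pairs of vertices. By Lemma~\ref{LemTree}, the positivity and the distinctness of the limits imply, respectively, that almost surely:
\begin{itemize}
\item[(i)] $\limsup_n\psi_n(u)/n<1$ for every vertex $u$;
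\item[(ii)] of any two vertices, one is more central than the other for all large $n$.
\end{itemize}
Fix an outcome for which (i), (ii), and the conclusion of Lemma~\ref{LemLate} hold. By (i), there is $\delta>0$ such that $\psi_n(v_i)\le(1-\delta)n$ for all $i\le K$ and all large $n$. By Lemma~\ref{LemLate} and~\eqref{EqnSandwich}, there is $L\ge K$ such that
\[
\psi_n(v_j)\ge n-S_n(v_j)>(1-\delta)n\qquad\text{whenever } n\ge j>L.
\]
So for all large $n$, each of $v_1,\dots,v_K$ is more central than every $v_j$ with $j>L$. By (ii), the ranking of the finitely many vertices $v_1,\dots,v_L$ is eventually strict and constant. Take $\nu_1,\dots,\nu_K$ to be the first $K$ vertices in this ranking.
\end{proof}

\section{Ensuring centrality of the root node}
\label{SecSeed}

Jog and Loh~\cite{JL18} also asked how large a seed around $v_1$ makes it the persistent centroid with probability at least $1-\epsilon$. The seed is a star with center $v_1$ and $k$ leaves in the two attachment models, and the ball of radius $r$ around $v_1$ in the diffusion. (See~\cite{DR18} for the related problem of recovering a star seed.) Their necessary and sufficient conditions agree up to constant factors, except in uniform attachment, where they differ by a factor of $\log\log(1/\epsilon)$. The description of $v^*$ in Theorem~\ref{ThmOne} removes this gap and determines the constants.

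\begin{theorem}
\label{ThmSeed}
Let $p$ be the probability that $v_1$ is not the persistent centroid.
\begin{itemize}
\item[(i)] For uniform attachment $(b=0)$ and preferential attachment $(b=-\frac12)$, we have $p=\Theta(k^{1+b}2^{-k})$.
\item[(ii)] For $d$-regular diffusion with $r\ge1$, we have $4^{-da}\le p\le d\,(27/32)^a$, where $a=\frac{(d-1)^r}{d-2}$.
\end{itemize}
Consequently, as $\epsilon\to0$, the thresholds for $p\le\epsilon$ are
\[
k=\log_2(1/\epsilon)+(1+b)\log_2\log(1/\epsilon)+O(1)\quad\text{and}\quad r=\log_{d-1}\log(1/\epsilon)+O_d(1).
\]
\end{theorem}

\begin{proof}
Label the $m$ seed vertices so that parents precede children. For $2\le j\le m$, Lemma~\ref{LemPair} gives $X_j\sim\mathrm{Beta}(s+b,\,m-s+b)$, where $s=S_m(v_j)$. For $j>m$, equation~\eqref{EqnBeta} and the proof of Lemma~\ref{LemLate} are unchanged. The proof of Theorem~\ref{ThmOne} therefore applies, and $p$ is the probability that $X_j>1/2$ for some $j\ge2$. If this occurs, it occurs for exactly one child of $v_1$, since the subtrees of these children are disjoint and contain all vertices other than $v_1$.

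(i) Let $q_j=\Prob(\mathrm{Beta}(1+b,j-1+b)>1/2)$. Each of the $k$ leaves contributes $q_{k+1}$, so
\[
kq_{k+1}\le p\le kq_{k+1}+\sum_{j\ge k+2}q_j.
\]
On $[\frac12,1)$, this Beta density is within constant factors of $j^{1+b}(1-t)^{j-2+b}$. Integrating gives $q_j=\Theta(j^b2^{-j})$, and the claim follows.

(ii) The root has $d$ children and can acquire no more. Each has $s=\frac{(d-1)^r-1}{d-2}$ descendants in the seed, so $s+b=a$ and $m-s+b=(d-1)a$. Thus $p=d\,\Prob(Y>1/2)$, where $Y\sim\mathrm{Beta}(a,(d-1)a)$. Write $Y=G/(G+G')$ for independent standard Gamma variables of shapes $a$ and $(d-1)a$. Then
\[
\Prob(Y>1/2)\le\E\big[e^{(G-G')/3}\big]=(3/2)^a(3/4)^{(d-1)a}\le(27/32)^a.
\]
Since $a\ge1$, the density of $Y$ is at least $t^{a-1}(1-t)^{(d-1)a-1}$, which is at least $4^{2-da}$ on $[\frac12,\frac34]$. This gives the lower bound.
\end{proof}

\section{Discussion}
\label{SecDiscussion}

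Persistence follows from two properties of subtree fractions: their limits have no ties, and they are uniformly small for late vertices. We close with two comments on the scope of this argument.
\begin{itemize}
\item[(i)] Attachment proportional to $\deg(x)+\beta$, with $\beta>-1$, satisfies~\eqref{EqnJoin} with $b=-1/(2+\beta)$. Theorems~\ref{ThmOne} and~\ref{ThmK} hold for these models too, with only the numerical constants in the proof of Lemma~\ref{LemLate} changed. For nonlinear attachment, the weight of a subtree is no longer determined by its size, and our proof does not replace that of~\cite{BB22}.

\item[(ii)] The lattice path estimate of~\cite{JL18} gives an exponentially small bound on the probability that a given late vertex ever becomes a centroid. Our second moment gives only a polynomial bound, which is enough for persistence. We have not tried to estimate the stabilization time $N$.
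\end{itemize}

\appendix

\section{P\'olya urns}
\label{AppUrn}

To keep the paper self-contained, we recall the standard proof of the urn limit theorem; see~\cite{Pem07} for background.

\begin{lemma}
\label{LemPolya}
Give $\ell\ge2$ colors initial weights $a_1,\dots,a_\ell>0$. At each step, draw a color with probability proportional to its weight, and add one to that weight. Then the vector of weights, divided by its sum, converges almost surely to a $\mathrm{Dirichlet}(a_1,\dots,a_\ell)$ vector.
\end{lemma}

\begin{proof}
Write $x^{(t)}=x(x+1)\cdots(x+t-1)$, and let $P\sim\mathrm{Dirichlet}(a_1,\dots,a_\ell)$. A given sequence of $t$ draws, in which color $i$ occurs $t_i$ times, has probability
\[
\frac{a_1^{(t_1)}\cdots a_\ell^{(t_\ell)}}{(a_1+\dots+a_\ell)^{(t)}}=\E\big[P_1^{t_1}\cdots P_\ell^{t_\ell}\big],
\]
by the Dirichlet integral. So the draws have the same law as a sequence that, given $P$, is i.i.d.\ with distribution $P$. The strong law of large numbers completes the proof.
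\end{proof}

\end{document}
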